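# Steinmann relations for all real hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norledge and Ocneanu proved that, in characteristic zero, a function on the chambers of the adjoint braid arrangement is a combination of permutohedral cones exactly when it satisfies the four-term Steinmann relations. We extend their theorem to every central real arrangement and every coefficient group. Relations in codimension two do not suffice in general. We determine exactly where relations are needed, and compute the largest codimension required for every finite Coxeter arrangement. We also extend the theorem from chambers to faces of all dimensions. For the braid arrangement we sharpen it to a straightening law, with an explicit integral basis of Dynkin elements.

## 1. Introduction

### 1.1 Setting

Let $V$ be a real vector space of dimension $r$, spanned by a finite set $\Phi=-\Phi$ of nonzero vectors. The hyperplanes $\alpha^\perp$, $\alpha\in\Phi$, form an arrangement $\mathcal A$ in $V^*$. Every essential central real arrangement arises this way. Faces are relatively open, and $F\ge G$ means $G\subset\overline F$. The letter $t$ denotes a sufficiently small positive number.

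A **flat** is a subspace of $V$ spanned by a subset of $\Phi$. A **wall** is a flat of codimension one. The walls form the **adjoint arrangement** $\mathcal A^\vee$, whose set of chambers is denoted $\mathrm{Ch}$. Every flat is an intersection of walls, but an intersection of walls need not be a flat.

A **$\Phi$-cone** is the closed cone $\operatorname{pos}(S)$ generated by a subset $S\subset\Phi$. It is a union of faces of $\mathcal A^\vee$. The $\Phi$-cones are the duals $Q^*=\{x:\langle x,Q\rangle\ge0\}$ of the **$\mathcal A$-cones** $Q$, the intersections of closed half-spaces of $\mathcal A$. For an abelian group $M$, a **cone combination** is a function $\sum m_i1_{K_i}$, where $m_i\in M$ and the $K_i$ are $\Phi$-cones.

We extend functions on faces linearly to formal sums of faces. A **relation** is an element of $\mathbb Z\mathrm{Ch}$ killed by $1_K$ for every $\Phi$-cone $K$. The relations form a group $\mathrm{Rel}$. A relation has **order at most $k$** if the closures of its chambers share a face of codimension at most $k$. The **Steinmann order** $s(\Phi)$ is the least $k\geq 0$ such that these relations generate $\mathrm{Rel}$.

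Let $\Sigma$ be the set of faces of $\mathcal A$. The Tits algebra $\mathbb Z\Sigma$ has basis $\mathtt H_F$ and product $\mathtt H_E\mathtt H_F=\mathtt H_{EF}$. Here $EF$ has the sign of $E$ on hyperplanes not containing $E$, and the sign of $F$ on the others. Following Aguiar and Mahajan [AM, Chapters 10 and 14], the **Zie elements** and the **Dynkin element** of a chamber $C\in\mathrm{Ch}$ are
$$\mathrm{Zie}=\{z\in\mathbb Z\Sigma:\mathtt H_Ez=0\text{ for all }E\ne\{0\}\},\qquad
\theta_C=\sum_{F:\ h\le0\text{ on }F}(-1)^{\dim F}\mathtt H_F\quad(h\in C).$$

### 1.2 Previous results

For the braid arrangement, $\Phi=\{e_i-e_j: i\neq j\}\subset\mathbb R^n$, and the $\Phi$-cones are the tangent cones of generalized permutohedra. The walls are given by $x(S):=\sum_{i\in S}x_i=0$. The walls of $S$ and $T$ **cross** if $S$ and $T$ cut $[n]$ into four nonempty parts. A **Steinmann square** is a set of four chambers whose signs differ only on two crossing walls. Its **Steinmann relation** is $C_{++}-C_{+-}-C_{-+}+C_{--}$.

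**Theorem** (Norledge–Ocneanu [NO, §§4–5], building on Liu–Norledge–Ocneanu [LNO]). *For the braid arrangement, over a field of characteristic zero, a function on $\mathrm{Ch}$ is the restriction of a cone combination if and only if it satisfies the Steinmann relations. The Dynkin elements span the Zie elements, and the Steinmann relations generate all relations among them.*

To my knowledge this remains the strongest published form of the theorem; see also [N].

There are related results for general point configurations. Alekseyevskaya [A1, A2] constructed bases of chambers and of simplices. Akopyan, Bárány and Robins [ABR] proved that an integer polyhedral function of bounded support is, almost everywhere, an integer combination of simplices on its algebraic vertices. These results do not determine the Steinmann order.

### 1.3 New results

**Definition.** A **phantom** is a subspace $L\subset V$ of codimension $c\ge2$ such that:

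- $L$ is not a flat;
- there are $\alpha_1,\dots,\alpha_c\in\Phi$, forming a basis modulo $L$, for which every $L+\mathbb R\alpha_i$ is a flat.

A phantom is an intersection of flats, hence of walls. Let $x\in L$ lie only on those walls that contain $L$, and let $v=(v_1,\dots,v_c)$ be any basis modulo $L$. Write $\operatorname{ch}(y)$ for the chamber containing $y$. The corresponding **cube at $L$** is
$$R(x,v)=\sum_{\varepsilon\in\{\pm1\}^c}\varepsilon_1\cdots\varepsilon_c\,
\operatorname{ch}(x+\varepsilon_1tv_1+\varepsilon_2t^2v_2+\dots+\varepsilon_ct^cv_c).$$

**Theorem A.** *Let $\Phi$ and $M$ be arbitrary.*

1. *A function $\mathrm{Ch}\to M$ is the restriction of a cone combination if and only if it kills all cubes at phantoms.*
2. *These cubes generate $\mathrm{Rel}$, and the sequence $0\to\mathrm{Rel}\to\mathbb Z\mathrm{Ch}\xrightarrow{\theta}\mathrm{Zie}\to0$ is exact.*
3. *No phantom can be omitted from this generating set. The Steinmann order $s(\Phi)$ is the largest codimension of a phantom, or $0$ if there is none.*

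For the braid arrangement the cubes reduce to the Steinmann relations (§4.1). So Theorem A contains the theorem above and makes it integral. The next result shows that, among irreducible root systems of rank at least four, relations of order two suffice only in type $A$.

**Theorem B.** *The Steinmann order is $0$ in rank at most two. The order of a direct sum is the maximum of the orders of its summands. The remaining irreducible finite root systems have the following orders.*

| $\Phi$ | $A_n\ (n\ge3)$, $B_3$, $H_3$ | $B_n\ (n\ge4)$, $F_4$, $H_4$ | $D_n\ (n\ge4)$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $s(\Phi)$ | $2$ | $3$ | $n-1$ | $4$ | $5$ | $7$ |

*Type $C_n$ has the same arrangement as $B_n$.*

*For a connected graph $\Gamma$, let $\Phi_\Gamma=\{\pm(e_i-e_j):ij\text{ an edge}\}$. Let $\sigma(\Gamma)$ be the largest size of a minimal separator, or $0$ if $\Gamma$ is complete. Then*
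$$\max\{2,s(\Phi_\Gamma)\}=\max\{2,\sigma(\Gamma)\}.$$

A *minimal separator* is a vertex set that, for some two vertices outside it, is inclusion-minimal among the sets separating them. For example, deleting one hyperplane from the braid arrangement on $n\geq5$ letters raises the order from $2$ to $n-2$.

Next we treat all faces. Let $G$ be a face of $\mathcal A^\vee$. Call $\xi\in V^*$ **admissible** for $G$ if it vanishes on $G$ but on no face $F\ge G$ of dimension $\dim G+1$. Put
$$\mu(G,\xi)=\sum_{F\ge G,\ \xi\le0\text{ on }F}(-1)^{\dim F-\dim G}\,F.$$

**Theorem C.** *A function $V\to M$ that is constant on faces of $\mathcal A^\vee$ is a cone combination if and only if it kills $\mu(G,\xi)$ whenever $\operatorname{span}G$ is not a flat and $\xi$ is admissible. The free abelian group on the faces of $\mathcal A^\vee$, modulo these elements, is naturally isomorphic to $\mathbb Z\Sigma$.*

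In type $A$ this characterizes the whole Hopf monoid $\check{\boldsymbol\Sigma}^*$ of [NO]. The Steinmann relations characterize only its indecomposable quotient.

Finally, return to the braid arrangement. Write $V_P=\{x:x(B)=0\text{ for all }B\in P\}$ for a partition $P$ of $[n]$. Fix $p\in V$ such that, for each intersection $L$ of walls (including $V$), the orthogonal projection $p_L$ lies only on the walls containing $L$. This excludes finitely many hyperplanes.

Let $a(S)=p(S)/|S|$. For a set composition $F=(S_1,\dots,S_k)$ of $[n]$ with $1\in S_1$ and underlying partition $P$, define the **standard chamber**
$$C_F=\operatorname{ch}\Big(p_{V_P}+\sum_{j=2}^k t^{j-1}\big(a(S_j)-a(S_{j-1})\big)(e_1-e_{\min S_j})\Big).$$

**Theorem D.** *For the braid arrangement, the elements $\theta_{C_F}$ form a $\mathbb Z$-basis of $\mathrm{Zie}$. The nonstandard chambers can be ordered so that each lies in a Steinmann square whose other three chambers are standard or earlier. The Steinmann relations of these squares, one for each nonstandard chamber, form a $\mathbb Z$-basis of $\mathrm{Rel}$.*

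Section 7 also settles a question left open in [NO, §4.3] about the first Eulerian idempotent.

**Sources of the methods.** Jumps across hyperplanes are the discrete derivatives of [LNO] and the signed sections of [ABR]. Proposition 4 is a conic counterpart of the pyramid induction in [ABR]. The sums $\mu(G,\xi)$ are Euler characteristics of vanishing cycle complexes of the kind studied in [FKS]. The elimination in Theorem D is in the spirit of Alekseyevskaya's planar game [A1].

## 2. Iterated jumps

A function $f:U\to M$ on a finite-dimensional real vector space is **polyhedral** if it is constant on the faces of some central arrangement. Such an arrangement is **adapted** to $f$. Write $f\doteq g$ if $f$ and $g$ agree outside finitely many hyperplanes.

A point $x$ of a subspace $L$ is **generic** if each hyperplane of the adapted arrangement through $x$ contains $L$. The **germ** of $f$ at $x$ is $f_x(v)=f(x+tv)$. For generic $x\in L$, the germ descends to a function $\bar f_x$ on $U/L$. For a closed polyhedral cone $K$, the germ of $1_K$ at $x$ is $1_{K+\mathbb Rx}$ if $x\in K$, and zero otherwise.

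For generic $x\in L$ and a basis $v=(v_1,\dots,v_c)$ modulo $L$, put
$$\Delta_{L,v}f(x)=\sum_{\varepsilon\in\{\pm1\}^c}\varepsilon_1\cdots\varepsilon_c\,f(x+\varepsilon_1tv_1+\dots+\varepsilon_ct^cv_c).$$
We use the following **sign rule**. At the point in this sum, a linear form $\ell$ has the sign of the first nonzero term of
$$\ell(x),\ \varepsilon_1\ell(v_1),\ \dots,\ \varepsilon_c\ell(v_c).$$
In particular all these points lie in chambers. The function $\Delta_{L,v}f$ is locally constant on the generic points of $L$, and we extend it by zero elsewhere. Up to $\doteq$, it depends only on $f$ up to $\doteq$. Also $\Delta_{L,v}f(x)=\Delta_{0,v}\bar f_x(0)$.

Let $\operatorname{Sing}f$ be the set of subspaces $L$ such that $\Delta_{L,v}f\not\doteq0$ for some $v$. In particular $U\in\operatorname{Sing}f$ exactly when $f\not\doteq0$.

For a hyperplane $H$, the **jump** $\partial_Hf=\Delta_{H,\alpha}f$ is independent of $\alpha\notin H$ up to sign. If $H=L+\operatorname{span}(v_1,\dots,v_{c-1})$, the sign rule gives $\Delta_{L,v}f\doteq\Delta_{L,(v_1,\dots,v_{c-1})}\Delta_{H,v_c}f$. Hence
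$$\operatorname{Sing}f\setminus\{U\}=\bigcup_H\operatorname{Sing}\partial_Hf.\tag{1}$$

For $\alpha\ne0$, call $f$ **$\alpha$-invariant** if, up to $\doteq$, it is pulled back from a polyhedral function $\bar f$ on $U/\mathbb R\alpha$. For $g$ on a hyperplane $H\not\ni\alpha$, define $(g*\alpha)(y+s\alpha)$, $y\in H$, to be $g(y)$ if $s\ge0$ and $0$ otherwise.

**Lemma 1.**

*(a) If $f$ is $\alpha$-invariant, then $\operatorname{Sing}f$ consists of the preimages of the members of $\operatorname{Sing}\bar f$.*

*(b) For any polyhedral $f$, the function $f-\sum_{H\not\ni\alpha}(\Delta_{H,\alpha}f)*\alpha$ is $\alpha$-invariant. The sum runs over an adapted arrangement.*

*Proof.* (a) We may assume that $f$ is a pullback, and that all hyperplanes of its adapted arrangement contain $\alpha$. If $\alpha\in L$, the sums defining $\Delta$ for $f$ and for $\bar f$ agree.

If $\alpha\notin L$, take the least $j$ with $\alpha\in L+\operatorname{span}(v_1,\dots,v_j)$. A form defining a hyperplane of the arrangement and vanishing on $x,v_1,\dots,v_{j-1}$ also vanishes on $L$ and $\alpha$, hence on $v_j$. So the values of $f$ in the sum do not depend on $\varepsilon_j$, and the terms cancel in pairs.

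(b) The function $g*\alpha$ has jump $g$ across $H$, and no jump across any other hyperplane not containing $\alpha$. So the stated difference jumps only across hyperplanes containing $\alpha$. Up to $\doteq$, it is therefore constant on the chambers of an arrangement of such hyperplanes. ∎

Call $f$ **degenerate** if, up to $\doteq$, it is a finite sum of functions each invariant under some nonzero vector. By Lemma 1(a), a degenerate function has $0\notin\operatorname{Sing}f$.

**Lemma 2.** *If $L\in\operatorname{Sing}f$ and $L\ne U$, then $U$ is spanned by the members of $\operatorname{Sing}f$ that contain $L$ as a hyperplane.*

*Proof.* If $g$ is degenerate, so is $g*\alpha$. Thus Lemma 1(b) gives, for every $\alpha\ne0$:
$$\text{if $\partial_Hf$ is degenerate for all $H\not\ni\alpha$, then $f$ is degenerate.}\tag{2}$$
By (1), (2) and induction on $\dim U$, a function $f$ is degenerate exactly when $0\notin\operatorname{Sing}f$. In dimension zero both conditions say $f=0$.

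First let $L=0$, and use induction on $\dim U$. In dimension one, $f\not\doteq0$, so $U\in\operatorname{Sing}f$. In higher dimension, (2) provides a hyperplane $H$ with $0\in\operatorname{Sing}\partial_Hf$. Applying (2) again with $0\ne\alpha\in H$ provides a second such hyperplane $H'$. By induction and (1), both $H$ and $H'$ are spanned by lines in $\operatorname{Sing}f$. So is $U=H+H'$.

For general $L$, choose a generic $x\in L$ with $\Delta_{L,v}f(x)\ne0$. Then $0\in\operatorname{Sing}\bar f_x$, so $U/L$ is spanned by lines $Y/L\in\operatorname{Sing}\bar f_x$. For each such line there are $y\in Y\setminus L$ and $w$ with
$$0\ne\Delta_{Y/L,w}\bar f_x(y)=\Delta_{Y,w}f(x+sy)$$
for small $s>0$. The point $x+sy$ is generic in $Y$, so $Y\in\operatorname{Sing}f$. ∎

We now return to $V$ and $\Phi$.

**Lemma 3.** *Let $L$ be a subspace that is not a flat, and let $x\in L$ be generic for $\mathcal A^\vee$. If a $\Phi$-cone $K$ contains $x$, then $K+\mathbb Rx$ contains a subspace strictly containing $L$.*

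*Proof.* Write $x$ as a combination, with strictly positive coefficients, of a set $S\subset\Phi\cap K$. Then $X=\operatorname{span}S$ lies in $K+\mathbb Rx$. The flat $X$ is an intersection of walls through $x$, so $X\supset L$. Since $L$ is not a flat, $X\ne L$. ∎

**Proposition 4.** *A polyhedral function $f$ on $V$ is a cone combination up to $\doteq$ if and only if every member of $\operatorname{Sing}f$ is a flat.*

*Proof.* If $f$ is a cone combination and $L$ is not a flat, Lemma 3 shows that $\bar f_x$ is degenerate for generic $x\in L$. So $L\notin\operatorname{Sing}f$.

For the converse use induction on $r$, the case $r=0$ being trivial. Choose $\alpha\in\Phi$. If $\partial_Hf\not\doteq0$, then $H$ is a wall. By (1) and induction, $\partial_Hf$ is a combination of $(\Phi\cap H)$-cones up to $\doteq$. Since $1_K*\alpha=1_{K+\mathbb R_{\ge0}\alpha}$, the sum in Lemma 1(b) is a cone combination up to $\doteq$.

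By the first paragraph, subtracting this sum preserves the hypothesis. So we may assume that $f$ is $\alpha$-invariant. By Lemma 1(a), the induction hypothesis applies to $\bar f$ and the nonzero images of $\Phi$ in $V/\mathbb R\alpha$. The resulting cones pull back to $\Phi$-cones, because $\pm\alpha\in\Phi$. ∎

## 3. Proof of Theorem A

### 3.1 Part (1)

Extend $f:\mathrm{Ch}\to M$ by zero to $V$. Then $f(R(x,v))=\Delta_{L,v}f(x)$, so necessity follows from Proposition 4.

Conversely, suppose $f$ kills all cubes at phantoms. If $\operatorname{Sing}f$ contains a subspace that is not a flat, take one, $L$, of maximal dimension. Since $f$ jumps only across walls, $\operatorname{codim}L\ge2$. By Lemma 2 and maximality, $V$ is spanned by flats containing $L$ as a hyperplane. Each of them has the form $L+\mathbb R\alpha$ with $\alpha\in\Phi$. So $L$ is a phantom, contradicting the hypothesis on $f$. Proposition 4 now applies.

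### 3.2 Part (2)

Let $N\subset\mathrm{Rel}$ be the subgroup generated by the cubes. By part (1), the tautological function $\mathrm{Ch}\to\mathbb Z\mathrm{Ch}/N$ is the restriction of a cone combination. It therefore kills $\mathrm{Rel}$, and $N=\mathrm{Rel}$.

We use the duality theorem for cones [BP, Theorem 2.7]: the assignment $1_K\mapsto1_{K^*}$ extends to a linear map $\varphi\mapsto\varphi^*$ on the span of the indicator functions of closed polyhedral cones. Clearly $\varphi^{**}=\varphi$. The indicator functions of the closed faces of an arrangement form a $\mathbb Z$-basis of the integer functions on its faces. So duality is defined on integer polyhedral functions and, by tensoring, on $M$-valued ones.

**Lemma 5.** *Let an essential arrangement in $U$ be adapted to $\varphi$. Let $h\in U^*$ vanish on none of its one-dimensional faces. Then*
$$\varphi^*(h)=\sum_{F:\ h\le0\text{ on }F}(-1)^{\dim F}\varphi(F).$$

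*Proof.* It suffices to take $\varphi=1_{\overline E}$ for a face $E$. If $h\ge0$ on $E$, only $F=\{0\}$ contributes, and both sides equal $1$.

Otherwise the left side is $0$, and $\overline E\cap\{h\le0\}$ is a nonzero pointed cone. By Euler's relation, the sum of $(-1)^{\dim}$ over its faces is zero. Its faces are the $F\le E$ on which $h\le0$, together with the pairs $F\cap\{h<0\}$, $F\cap\{h=0\}$ for those $F\le E$ on which $h$ changes sign. The pairs cancel, so the right side is $0$. ∎

Duality maps $\mathbb Z^\Sigma$ isomorphically onto the group $\mathcal K$ of integer cone combinations. This identifies $\mathbb Z\Sigma$ with $\operatorname{Hom}(\mathcal K,\mathbb Z)$. The one-dimensional faces of $\mathcal A$ span the annihilators of the walls, so Lemma 5 gives
$$\varphi(\theta_C)=\varphi^*(C)\qquad(\varphi\in\mathbb Z^\Sigma).\tag{3}$$
Thus $\theta_C$ is evaluation at $C$, and $\ker\theta=\mathrm{Rel}$.

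It remains to find the image of $\theta$. Let $\mathcal K_0\subset\mathcal K$ be generated by the $\Phi$-cones of dimension less than $r$. These are the duals of the $\mathcal A$-cones containing a line.

*Claim 1: $\mathrm{Zie}$ is the annihilator of $\mathcal K_0$.* Let an $\mathcal A$-cone $Q$ contain a line, and choose a face $E\ne\{0\}$ in its lineality space. Then $F\subset Q$ exactly when $EF\subset Q$. So $1_Q(z)=1_Q(\mathtt H_Ez)=0$ for $z\in\mathrm{Zie}$.

Conversely, let $z$ annihilate $\mathcal K_0$, and let $E\ne\{0\}$. For any face $G$, the set $\{F:EF\le G\}$ is either empty or the set of faces in an $\mathcal A$-cone containing $\operatorname{span}E$. So $1_{\overline G}(\mathtt H_Ez)=0$ for all $G$, and $\mathtt H_Ez=0$.

*Claim 2: $\mathcal K_0$ is the kernel of the restriction $\mathcal K\to\mathbb Z^{\mathrm{Ch}}$.* Clearly $\mathcal K_0$ lies in the kernel. Fix $q$ in a chamber and set $Tf(x)=f(x+tq)$. If $f$ vanishes on all chambers, then $Tf=0$. So it suffices to show that $1_K-T1_K\in\mathcal K_0$ for every $\Phi$-cone $K$.

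This is clear if $\dim K<r$. Otherwise $1_K-T1_K$ is the indicator function of the union of those closed facets of $K$ whose inequalities $q$ violates. By inclusion–exclusion it lies in $\mathcal K_0$.

The two claims give $\mathrm{Zie}=\operatorname{Hom}(\overline{\mathcal K},\mathbb Z)$, where $\overline{\mathcal K}$ is the image of $\mathcal K$ in $\mathbb Z^{\mathrm{Ch}}$. By part (1), $\overline{\mathcal K}$ is defined by homogeneous linear equations, so it is a direct summand. Every homomorphism $\overline{\mathcal K}\to\mathbb Z$ therefore extends to $\mathbb Z^{\mathrm{Ch}}$, and so is an integer combination of evaluations. Hence the image of $\theta$ is $\mathrm{Zie}$.

### 3.3 Part (3)

Let $L$ be a phantom, with $\alpha=(\alpha_1,\dots,\alpha_c)$ as in the definition. Put
$$Q=L+\operatorname{pos}(\alpha_1,\dots,\alpha_c).$$
The facets of $Q$ span the walls $\sum_{j\ne i}(L+\mathbb R\alpha_j)$. So $1_Q$ defines a function on $\mathrm{Ch}$, and $1_Q(R(x,\alpha))=1$.

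Let $y\notin L$. If $y\notin Q$, then $1_Q$ vanishes near $y$. If $y\in Q$, then $Q+\mathbb Ry$ is the sum of $\operatorname{pos}(\alpha_1,\dots,\alpha_c)$ and at least one of the flats $L+\mathbb R\alpha_i$. It is therefore a $\Phi$-cone, and it agrees with $Q$ near $y$. In both cases $1_Q$ kills every relation whose chambers all have $y$ in their closures.

This covers all relations of order less than $c$, and all cubes at phantoms $L'\not\subset L$. By Lemma 1(a), $1_Q$ also kills the cubes at phantoms $L'\subsetneq L$. Thus $L$ cannot be omitted, and $s(\Phi)\ge c$.

A cube at a phantom of codimension $c$ has order at most $c$, so part (2) gives the matching upper bound. ∎

Since the witness $1_Q$ takes the value $1$ on a cube, the lower bound also holds over every field.

## 4. Proof of Theorem B

Since $0$ is a flat, a phantom has codimension at most $r-1$. In particular there are none when $r\le2$.

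In a direct sum $V_1\oplus V_2$, the flats are the direct sums of flats. So a phantom has the form $L_1\oplus L_2$ with, say, $L_1$ not a flat. Every flat containing it as a hyperplane has the form $Y_1\oplus L_2$. Hence $L_2=V_2$ and $L_1$ is a phantom. Conversely, every such $L_1\oplus V_2$ is a phantom. This proves the statement about direct sums.

We also use the following observation. A phantom of codimension $c$ is the intersection of the $c$ independent walls
$$H_i=\sum_{j\ne i}(L+\mathbb R\alpha_j),$$
and every proper subfamily of these walls intersects in a flat.

### 4.1 Graphs and type A

The flats of $\Phi_\Gamma$ are the spaces $V_P$ for which every block of $P$ induces a connected subgraph.

Let $L$ be a phantom of codimension $c\ge3$. Write $H_i=\{x(S_i)=0\}$ with $n\notin S_i$. Each $H_i\cap H_j$ is a flat with three blocks, and $S_i,S_j$ are unions of these blocks. So $S_i$ and $S_j$ are nested or disjoint.

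Put $S_0=[n]$ and $A_i=S_i\setminus\bigcup_{S_j\subsetneq S_i}S_j$ for $0\le i\le c$. The sets $A_i$ are disjoint, and their indicator vectors span the same $(c+1)$-dimensional space as those of the $S_i$. So they form a partition $P$ with $c+1$ blocks, and $L=V_P$.

For $i\ge1$, join $A_i$ to $A_j$, where $S_j$ is the smallest set properly containing $S_i$. This is the usual tree of a laminar family. Omitting $H_i$ from the intersection merges the two ends of the $i$th edge, and produces a flat.

Some block $Z$ of $P$ is disconnected, so $Z$ lies on every edge of the tree. Hence the other blocks $B_1,\dots,B_c$ are connected, and so is every $Z\cup B_i$. In particular each component of $Z$ has a neighbour in each $B_i$.

Take distinct components $Z_1\ni u_1$ and $Z_2\ni u_2$ of $Z$. The complement of $Z_1\cup Z_2$ separates $u_1$ from $u_2$, so it contains a minimal separator of these vertices. This separator meets every $B_i$, since $Z_1\cup B_i\cup Z_2$ is connected. Thus $\sigma(\Gamma)\ge c$.

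Conversely, let $S=\{s_1,\dots,s_c\}$, $c\ge2$, be a minimal separator of $u_1$ and $u_2$. Let $Z_1,Z_2$ be their components in $\Gamma-S$. By minimality each $s_i$ has neighbours in both. Attach every other component of $\Gamma-S$ to one adjacent $s_i$, obtaining disjoint connected sets $B_i\ni s_i$.

For $P=\{Z_1\cup Z_2,B_1,\dots,B_c\}$, the space $V_P$ is not a flat. Merging $Z_1\cup Z_2$ with any one $B_i$ gives a flat, and these $c$ flats span $V$. So $V_P$ is a phantom of codimension $c$. This proves the formula for graphs.

For the complete graph it follows that all phantoms have codimension two. Two walls meet in a flat exactly when they do not cross. So the phantoms are the intersections of two crossing walls, and these exist when $n\ge4$.

If $S$ and $T$ cross and $\beta\gamma\ne0$, then $\beta1_S+\gamma1_T$ takes at least three values. So no third wall contains their intersection, and the four chambers around a generic point of it form a Steinmann square. Every Steinmann square arises this way. Indeed, the convex region defined by its common signs meets all four quadrants, so it meets the intersection of the two walls.

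A relation supported on a Steinmann square is killed by the four half-spaces of the two walls. It is therefore a multiple of the Steinmann relation. The cube $R(x,\alpha)$ is the Steinmann relation itself, up to sign.

### 4.2 Type B

Here $L$ is a flat exactly when $L^\perp$ is an intersection of hyperplanes $y_i=0$ and $y_i=\pm y_j$. For a matrix $W$ with $n$ rows, let $\nu(W)$ be the number of its distinct nonzero rows up to sign. The smallest such intersection containing the column space of $W$ has dimension $\nu(W)$.

So the normals of $H_1,\dots,H_c$ form a matrix $W$ of rank $c$ with $\nu(W)>c$, in which deleting any column leaves $\nu=c-1$. Conversely, any such matrix with $c\geq2$ defines a phantom of codimension $c$.

Choose $c+1$ nonzero rows, distinct up to sign, that span $\mathbb R^c$. They have a unique linear dependence up to scale. Let $J$ be the set of rows occurring in it. Deleting coordinate $j$ leaves at most $c-1$ nonzero classes, so one of the following holds.

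- Three of the rows become nonzero and equal up to sign. They are then pairwise independent and span a plane containing $e_j$. So they form $J$.
- There are two disjoint sets, each consisting of one row that becomes zero or of two rows that become equal up to sign. Each set has $e_j$ in its span. Subtracting the two expressions for $e_j$ gives the dependence.

In both cases $|J|\le4$ and $e_j\in\operatorname{span}J$. This holds for every $j$, so $c=|J|-1\le3$.

For $n\ge4$, the rows $(1,\pm1,\pm1)$, padded with zero rows, give a phantom with $c=3$. In $B_3$, the line $\mathbb R(1,1,1)$ is a phantom, with $\alpha=(e_1,e_2)$.

### 4.3 Types $D_n$, $E_8$, $H_4$, $F_4$, $H_3$

In these types the claimed order is $r-1$, so it suffices to find a phantom line.

Suppose $\Phi$ contains a copy of $D_r=\{\pm e_i\pm e_j\}$ and no two roots make the angle $\pi/4$. Then $\mathbb Re_1$ is not a flat, while each $\operatorname{span}(e_1,e_i)$ is one. So $\mathbb Re_1$ is a phantom. This covers $D_n$, $E_8\supset D_8$ and $H_4\supset D_4$.

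In $F_4$, the roots are $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Take $L=\mathbb R(1,1,1,0)$ and $\alpha=(e_1,e_2,e_4)$.

In $H_3$, the roots are $\pm e_i$ and the cyclic permutations of $\frac12(\pm1,\pm\tau,\pm\tau^{-1})$, where $\tau$ is the golden ratio. Take $L=\mathbb R(1,\tau,0)$ and $\alpha=(e_1,e_3)$.

### 4.4 Types $E_6$ and $E_7$

Normalize the roots to have squared length $2$. Suppose a line $L$ is a phantom, and put $Y_i=L+\mathbb R\alpha_i$ for $1\le i\le r-1$.

For $i\ne j$, the roots in $Y_i+Y_j$ form a simply laced system of rank three in which $L$ is a phantom. This system is irreducible by the statement about direct sums, so it is $A_3=D_3$. By §4.1, $D_3$ has exactly three phantoms, each on exactly two walls. They are the coordinate axes, and the walls through them are the coordinate planes.

Choose unit vectors $e_0\in L$ and $e_i\in Y_i\cap L^\perp$. It follows that $e_0,\dots,e_{r-1}$ are orthonormal and that all $\pm e_i\pm e_j$, $i\neq j$, are roots. So the root lattice contains the lattice $D_r$ with some finite index $m$. Comparing Gram determinants gives $4=3m^2$ for $E_6$ and $4=2m^2$ for $E_7$. Both are impossible. Hence there is no phantom line, and $s(\Phi)\le r-2$.

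On the other hand, $E_r$ contains $D_{r-1}$, say on orthonormal vectors $e_0,\dots,e_{r-2}$. Choose a root $\beta$ outside their span, and put $L=\operatorname{span}(e_0,\beta)$. If $L$ were a flat, then $L$ and the flats $\operatorname{span}(e_0,e_i)$ would make $\mathbb Re_0$ a phantom line. So $L$ is not a flat. The flats $\operatorname{span}(e_0\pm e_i,\beta)$, $1\le i\le r-2$, now show that $L$ is a phantom of codimension $r-2$. ∎

## 5. Proof of Theorem C

Let $x\in G$ and $L=\operatorname{span}G$. The walls through $x$ induce an essential arrangement in $V/L$, whose faces correspond to the faces $F\ge G$. By Lemma 5,
$$f(\mu(G,\xi))=(\bar f_x)^*(\xi).$$
The left side is locally constant on the set of admissible $\xi$. So the conditions at $G$ say exactly that $(\bar f_x)^*\doteq0$.

The dual of a cone containing a line is not full-dimensional. Hence Lemma 3 shows that cone combinations satisfy the conditions.

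Conversely, let $f\ne0$ satisfy them. Choose a face $G_0$ of maximal dimension $d$ with $f(G_0)\ne0$, and put $X=\operatorname{span}G_0$. By maximality,
$$f_y=f(y)1_X\quad\text{for every generic }y\in X.\tag{4}$$
Also $f(\mu(G_0,\xi))=f(G_0)\ne0$ for admissible $\xi$, so $X$ is a flat. Let $g=f|_X$.

*Claim: every member of $\operatorname{Sing}g$ is a flat.* Let $L\subset X$ be a subspace that is not a flat, and let $x\in L$ be generic for $\mathcal A^\vee$. It suffices to show that $\bar g_x$ is degenerate on $X/L$.

Let $G$ be the face containing $x$, so that $L\subset\operatorname{span}G\subset X$. The germ $g_x$ is invariant under $\operatorname{span}G$. So we are done unless $\operatorname{span}G=L$.

In that case $(\bar f_x)^*\doteq0$, so $(\bar f_x)^*$ is a combination of closed cones that are not full-dimensional. Dualizing and pulling back to $V$ gives an exact equality
$$f_x=\sum_i m_i1_{K_i},$$
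where each closed cone $K_i$ has lineality space $N_i\supsetneq L$.

Choose $\xi\in V^*$ vanishing on $X$ but on none of the $N_i\not\subset X$. For generic $y\in X$, equation (4) gives $(f_x)_y=f_{x+ty}=g_x(y)1_X$. Dualize this identity and evaluate it at $\xi$. Since $\xi(y)=0$, we obtain
$$g_x(y)=\sum_{i:\ \xi\ge0\text{ on }K_i}m_i1_{K_i}(y).$$
For each index in this sum, $\xi$ vanishes on $N_i$, so $L\subsetneq N_i\subset X$. Thus $\bar g_x$ is degenerate, which proves the claim.

By Proposition 4 applied to $\Phi\cap X$, some cone combination supported on $X$ agrees with $f$ on every $d$-dimensional face in $X$. Subtracting it preserves the conditions. It reduces the number of $d$-dimensional faces in the support and creates no larger ones. Repeating this step reduces $f$ to zero, so $f$ is a cone combination.

Finally, evaluation maps the free abelian group on the faces of $\mathcal A^\vee$ to $\operatorname{Hom}(\mathcal K,\mathbb Z)=\mathbb Z\Sigma$. We have just shown that $\mathcal K$ is defined by homogeneous linear equations, so this map is onto. Applying the characterization to the tautological function, as in §3.2, shows that the stated elements $\mu(G,\xi)$ generate the kernel. ∎

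## 6. Proof of Theorem D

The vector $p-p_{V_P}$ has the constant value $a(B)$ on each block $B$ of $P$. These values are distinct. Otherwise merging two blocks would leave the projection unchanged, contrary to the choice of $p$. By the sign rule, each $C_F$ is therefore a well-defined chamber.

**Lemma 6.** *Let $W$ be a nonempty set of chambers such that no Steinmann square has exactly one member in $W$. Then $W$ contains a standard chamber.*

*Proof.* Let $\overline W$ be the union of the closures of the chambers in $W$. For $x\in\overline W$, let $L(x)$ be the intersection of the walls through $x$. Let $T(x)$ be the convex cone generated by the tangent cones $\overline C+\mathbb Rx$, for $C\in W$ with $x\in\overline C$.

Call $x$ a **corner, exposed by $\xi\in V^*$**, if $\xi$ vanishes on $L(x)$ and is positive on $T(x)\setminus L(x)$. Then $T(x)/L(x)$ is pointed and full-dimensional. An **edge vector** is a vector whose image generates an extreme ray of this cone.

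*Step 1: moving along an edge.* Let $v$ be an edge vector at a corner $x$. Let $\xi'$ vanish on $L(x)+\mathbb Rv$ and be positive on all other extreme rays. Such a form always exists. We claim that $x'=x+tv$ is a corner exposed by $\xi'$, with $L(x')=L(x)+\mathbb Rv$.

Indeed, $v$ generates an extreme ray of one of the cones $(\overline C+\mathbb Rx)/L(x)$. That cone is a closed chamber of the arrangement of walls through $x$. This gives $x'\in\overline W$ and the formula for $L(x')$. Also $T(x')\subset T(x)+\mathbb Rv$, so $\xi'$ exposes $x'$.

*Step 2: $L(x)$ is a flat at every corner.* Otherwise take a counterexample with $\dim L(x)$ maximal. Its codimension is at least two. By Step 1, $L(x)+\mathbb Rv$ is a flat for every edge vector $v$. These flats span $V$, so $L(x)$ is a phantom.

By §4.1, the chambers around $x$ form a Steinmann square. Any two closed quadrants of a plane generate a cone containing a line. Since $T(x)/L(x)$ is pointed, exactly one member of the square lies in $W$, a contradiction.

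Steps 1 and 2 show that at each corner $L(x)=V_P$ for some partition $P$. They also show that each extreme ray is generated by a root joining two blocks of $P$.

*Step 3: a first corner.* Let $x_1$ be a point of $\overline W$ nearest to $p$, and put $L=L(x_1)$. The face containing $x_1$ lies in $\overline W$ and is open in $L$, so $x_1=p_L$.

The form $\xi_1=\langle x_1-p,\cdot\rangle$ vanishes on $L$ and is nonnegative on the tangent cones generating $T(x_1)$. Suppose it vanished on an extreme ray of one of them modulo $L$, spanning the line $Y/L$. Then $Y$ is an intersection of walls and $p_Y=x_1\in L$, contrary to the choice of $p$.

So $x_1$ is a corner exposed by $\xi_1$. By Step 2, $L=V_P$ for a partition $P$ with, say, $k$ blocks. Hence
$$\xi_1(y)=-\sum_{B\in P}a(B)\,y(B).$$

*Step 4: merging blocks.* Let $S_1$ be the block containing $1$. Suppose blocks $S_1,\dots,S_j$ have been chosen, with union $U_j$. Suppose also that $x_j$ is a corner whose partition consists of $U_j$ and the unused blocks, and that it is exposed by
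$$\xi_j(y)=-a(S_j)\,y(U_j)-\sum_{B\text{ unused}}a(B)\,y(B).$$
This holds for $j=1$.

Let $j<k$. The edge vectors span $V/L(x_j)$, so at least one joins $U_j$ to an unused block $B$. We have $\xi_j(e_1-e_{\min B})=a(B)-a(S_j)$. So the corresponding ray is generated by
$$v_B=\big(a(B)-a(S_j)\big)(e_1-e_{\min B}).$$
Among the blocks $B$ occurring in this way, let $S_{j+1}$ minimize $|a(B)-a(S_j)|$.

The form $\xi_{j+1}$ vanishes on $L(x_j)$ and on $v_{S_{j+1}}$. It agrees with $\xi_j$ on roots joining two unused blocks. For every other occurring $B$, minimality and distinctness of the averages show that $a(B)-a(S_{j+1})$ has the sign of $a(B)-a(S_j)$. So $\xi_{j+1}(v_B)>0$.

By Step 1, $x_{j+1}=x_j+t_jv_{S_{j+1}}$ is a corner exposed by $\xi_{j+1}$ for small $t_j>0$. This continues the induction.

At the end $L(x_k)=V$, so $x_k$ lies in a chamber of $W$. By the sign rule, this chamber is $C_F$ for $F=(S_1,\dots,S_k)$. ∎

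Now start with $W$ equal to the set of nonstandard chambers. While $W$ is nonempty, Lemma 6 gives a Steinmann square with exactly one member in $W$. List that chamber and remove it from $W$. This produces the required ordering.

By unitriangularity, the chosen Steinmann relations and the standard chambers together form a basis of $\mathbb Z\mathrm{Ch}$. By Theorem A(2), the elements $\theta_{C_F}$ therefore generate $\mathrm{Zie}$.

The rank of $\mathrm{Zie}$ is the number of set compositions of $[n]$ with $1\in S_1$ [NO, §2.3]. So these generators form a basis. The chosen relations then form a basis of $\ker\theta=\mathrm{Rel}$. ∎

## 7. The first Eulerian idempotent

For the braid arrangement, let
$$\mathtt E=\sum_F\frac{(-1)^{l(F)-1}}{l(F)}\mathtt H_F,$$
where $l(F)$ is the number of blocks of the composition $F$. Norledge and Ocneanu observed that $\mathtt E$ is an average of $n!$ Dynkin elements for $n\le4$, and left the cases $n\ge5$ open [NO, §4.3].

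**Proposition 7.** *For $n\ge5$, $\mathtt E$ is not a nonnegative real combination of Dynkin elements.*

*Proof.* Suppose $\mathtt E=\sum w_C\theta_C$ with all $w_C\ge0$. The coefficient of the face $\{0\}$ gives $\sum w_C=1$.

For $i\ne j$, let $F=(\{i\},[n]\setminus\{i,j\},\{j\})$. The dual of $\overline F$ is $\{x_i\ge0\ge x_j\}$, and
$$1_{\overline F}(\mathtt E)=1-\tfrac12-\tfrac12+\tfrac13=\tfrac13.$$
By (3), the chambers with $x_i>0>x_j$ have total weight $1/3$. Each chamber satisfies this condition for at most $n^2/4$ ordered pairs $(i,j)$. Summing over all pairs gives $n(n-1)/3\le n^2/4$, that is, $n\le4$. ∎
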